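# Sharp multiplicity bounds for exact zero-divisors and quasi-complete intersection ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dibaei and Gheibi proved that a local ring with a *strong* sequence of $n$ exact zero-divisors has multiplicity at least $2^n$. For a Cohen–Macaulay local ring $R$ of codimension $c$ with an arbitrary quasi-complete intersection ideal of complexity $h$, we prove the sharp bound $e(R)\ge 2^h(c-h+1)$. Equality forces $R$ to be Koszul. We also find the optimal multiplicity thresholds that force $R$ to be a complete intersection.

Without the Cohen–Macaulay hypothesis, the least multiplicity of a ring with a minimal sequence of $n$ exact zero-divisors is exactly $n+1$. For quasi-complete intersection ideals of complexity at least two, it is $1$. The latter examples disprove the conjecture of Avramov, Henriques and Şega on the grade of such ideals.

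## 1. Introduction

Rings are commutative and noetherian. Modules, other than injective hulls, are finitely generated. For a local ring $(R,\mathfrak m,k)$ we write $e(R)$ for the multiplicity, $\ell$ for length and $\mu$ for the minimal number of generators. We put $\operatorname{codim}R=\mu(\mathfrak m)-\dim R$.

Elements $x,y\in\mathfrak m$ form a *pair of exact zero-divisors* if $(0:x)=(y)$ and $(0:y)=(x)$. We call $x_1,\dots,x_n$ a *sequence of exact zero-divisors* if each $x_i$ belongs to such a pair $(x_i,y_i)$ on $R/(x_1,\dots,x_{i-1})$. The sequence is *minimal* if $\mu(x_1,\dots,x_n)=n$. It is *strong* if each $(x_i,y_i)$ is a pair of exact zero-divisors modulo every subset of the other $x_j$.

A proper ideal $I$ is *quasi-complete intersection* (q.c.i.) if its first Koszul homology $H_1$ is free over $R/I$ and its Koszul homology algebra is the exterior algebra on $H_1$. For a minimal generating set, $H_1$ has rank
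$$h(I)=\mu(I)-\operatorname{grade}I,$$
which is the complexity of the $R$-module $R/I$. A minimal sequence of $n$ exact zero-divisors generates a q.c.i. ideal with $h(I)=n$ [AHS, 1.2, 3.7].

Strong sequences are minimal, but minimal sequences need not be strong [DG, Examples 4.2, 4.8]. A nonzero q.c.i. ideal of grade zero need not contain any exact zero-divisor [KSV, Theorem 2].

### Previously known results

**Theorem** (Dibaei–Gheibi [DG, Theorem 4.11]). *Let $R$ have a strong sequence of $n$ exact zero-divisors. Then $e(R)\ge2^n$. If $R$ is unmixed and $e(R)<2\cdot 2^n$, then $R$ is a complete intersection. If $R$ is unmixed and $e(R)=2^n$, then $R$ is also Koszul.*

The best related results I know are the following, where $I$ is q.c.i. and $h=h(I)$.

* For artinian $R$, Kustin, Şega and Vraciu [KSV, Theorem 3.2] proved that $\mathfrak m^h\neq0$. If $R$ is not a complete intersection, they proved $\mathfrak m^{h+1}\ne0$. If in addition $R$ is Gorenstein and $I\cap\mathfrak m^2\subseteq\mathfrak mI$, they proved $\mathfrak m^{h+2}\neq0$.
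* Kustin and Şega [KS, Corollary 6.7] showed that every q.c.i. ideal is a Tor-independent base change of a pair of nested complete intersection ideals.
* Iyengar, Ma and Walker [IMW], building on [HUB], proved $\ell(M)\ge e(A)$ for nonzero modules of finite projective dimension over a strict complete intersection $A$. Recent work on Lech's conjecture extends this to all complete intersections; see [KC, §1.4].
* Avramov, Henriques and Şega conjectured that $\operatorname{grade}I=\dim R-\dim R/I$ [AHS, Conjecture 4.2]. They proved this in several cases, including ideals generated by sequences of exact zero-divisors [AHS, Theorem 4.1].

For Cohen–Macaulay rings, the bare inequality $e(R)\ge2^h$ can be deduced from [KS] and [IMW] through Proposition 2.1 below. I have not seen this recorded. Theorem A is stronger.

### New results

**Theorem A.** *Let $R$ be a Cohen–Macaulay local ring of dimension $d$ and codimension $c$. Let $I$ be a q.c.i. ideal and put $h=h(I)$. Then $h\le c$, and the following hold.*

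1. *$e(R)\ge 2^h(c-h+1)$.*
2. *If equality holds in (1), then $\operatorname{gr}_{\mathfrak m}R$ is a Cohen–Macaulay Koszul algebra with Hilbert series*
$$\frac{(1+t)^h\,(1+(c-h)t)}{(1-t)^d}.$$
3. *If $R$ is Gorenstein and $c-h\ge2$, then $e(R)\ge2^h(c-h+2)$.*
4. *$R$ is a complete intersection if $e(R)<3\cdot2^h$, or if $R$ is Gorenstein and $e(R)<5\cdot2^h$.*
5. *Equality holds in (1) if $\mathfrak m^{h+1}=0$, or if $c>h$ and $\mathfrak m^{h+2}=0$.*

In particular, Theorem A applies to every minimal sequence of $h$ exact zero-divisors. Parts (1), (3) and (4) improve on [DG] even for strong sequences in Cohen–Macaulay rings.

These three parts are sharp. Consider
$$R=D[[y_1,\dots,y_d]][x_1,\dots,x_h]/(x_1^2,\dots,x_h^2),\qquad I=(x_1,\dots,x_h).$$
The choice $D=k[z_1,\dots,z_g]/(z)^2$ gives equality in (1). For $g\geq 2$, the choice $D=k[z_1,\dots,z_g]/(z_iz_j,\,z_i^2-z_j^2: i\ne j)$ gives equality in (3). Taking $g=2$ and $g=3$, respectively, shows that the constants $3$ and $5$ are optimal. Equality in (1) also holds for the non-embedded example of [KSV, §4], where $h=2$, $c=5$ and $e(R)=16$.

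The next two theorems determine the optimal lower bounds when the Cohen–Macaulay hypothesis is dropped.

**Theorem B.** *A local ring with a sequence of $n\geq1$ exact zero-divisors has $e(R)\ge n+1$. Over every infinite field there is a one-dimensional complete local algebra $R$ with $e(R)=n+1$ that has a minimal sequence of $n$ exact zero-divisors.*

**Theorem C.** *Let $n\ge2$. Over every field there is a one-dimensional complete local algebra $R$ with $e(R)=1$ that has an $\mathfrak m$-primary q.c.i. ideal $I$ with $\mu(I)=n$ and $\operatorname{grade}I=0$.*

In Theorem C we have $\operatorname{grade}I=0$ but $\dim R-\dim R/I=1$, so **the conjecture of Avramov, Henriques and Şega is false**. Moreover, $R/I$ is totally reflexive over $R$ (see [AHS, Theorem 2.5] and [KSV, §1]). Thus a ring that is not Cohen–Macaulay can have a nonzero module of finite length and finite G-dimension. This answers a question from [Ch].

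Theorem B shows that, for arbitrary local rings, "strong" cannot be weakened to "minimal" in the Dibaei–Gheibi inequality. Our counterexamples have depth zero. I do not know whether $e(R)\ge2^{h(I)}$ holds for all unmixed rings.

## 2. Presentations by complete intersections

We abbreviate "maximal Cohen–Macaulay" to MCM, and use two standard facts about a local ring $A$.

**(F1)** If $A$ is Cohen–Macaulay, $\operatorname{pd}_AE<\infty$ and $U$ is MCM, then $\operatorname{Tor}^A_{>0}(E,U)=0$. This follows from the acyclicity lemma.

**(F2)** If $S$ is a regular quotient ring of $A$ and $\operatorname{Tor}^A_{>0}(S,E)=0$, then $\operatorname{pd}_AE<\infty$. Indeed, tensoring a minimal resolution of $E$ with $S$ gives a minimal resolution over $S$.

An *$h$-presentation* of $R$ is an isomorphism $R\cong A/J$, where $(A,\mathfrak n)$ is a complete local complete intersection of codimension $h$ and $\operatorname{pd}_AR<\infty$. It is *minimal* if $J\subseteq\mathfrak n^2$.

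**Proposition 2.1.** *A complete local ring with a q.c.i. ideal $I$ has an $h(I)$-presentation.*

*Proof.* We use the generic construction of [KS]. Let $x_1,\dots,x_m$ minimally generate $I$, and put $h=h(I)\le m$. Choose Koszul cycles $\sum_ja_{ij}v_j$, for $1\le i\le h$, whose classes form a basis of $H_1$. Minimality gives $a_{ij}\in\mathfrak m$.

Let $Q\to R$ be a surjection from a complete regular local ring. Put
$$A=Q[[X_j,Y_{ij}]]/(F_1,\dots,F_h),\qquad F_i=\sum_{j=1}^mY_{ij}X_j.$$
The $F_i$ form a regular sequence, because modulo the $Y_{ij}$ with $i\ne j$ they become the regular sequence $Y_{ii}X_i$. So $A$ is a complete intersection of codimension $h$. It surjects onto $R$ by $X_j\mapsto x_j$ and $Y_{ij}\mapsto a_{ij}$.

By [Ta, Theorem 4], the Tate complex
$$A\Big\langle v_j,w_i\ \Big|\ \partial v_j=X_j,\ \partial w_i=\sum_jY_{ij}v_j\Big\rangle$$
resolves the regular ring $S=A/(X)=Q[[Y]]$. Its tensor product with $R$ is the Tate complex of $I$, which resolves $R/I$ because $I$ is q.c.i. [AHS, 1.6]. Hence $\operatorname{Tor}^A_{>0}(S,R)=0$, and (F2) applies. ∎

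**Lemma 2.2.** *A ring with an $h$-presentation has a minimal one.*

*Proof.* Suppose $J\not\subseteq\mathfrak n^2$. A nonzero ideal of finite projective dimension contains a nonzerodivisor, so prime avoidance gives a nonzerodivisor $z\in J\setminus\mathfrak n^2$. The ring $A/(z)$ is a complete intersection of codimension $h$. Nagata's theorem gives $\operatorname{pd}_{A/(z)}R=\operatorname{pd}_AR-1$; see [Av, 3.3.5]. Replace $A$ by $A/(z)$ and repeat. ∎

The next lemma replaces a strong sequence of ring elements by a sequence of matrices. It adapts the use of matrix factorizations in [HUB] and [IMW].

**Lemma 2.3.** *Let $(A,\mathfrak n)$ be a complete local complete intersection of codimension $h$. For some $s\ge1$ there are commuting $s\times s$ matrices $\phi_1,\dots,\phi_h$ with entries in $\mathfrak n$ and $\phi_i^2=0$, such that the modules $U_i=A^s/\sum_{j\le i}\phi_jA^s$ are MCM and the sequences*
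$$0\to U_i\xrightarrow{\ \phi_i\ }U_{i-1}\to U_i\to0\qquad(1\le i\le h)$$
*are exact.*

*Proof.* Write $A=Q/(f_1,\dots,f_h)$, where $(Q,\mathfrak n_Q)$ is regular and the $f_i\in\mathfrak n_Q^2$ form a regular sequence. Write $f_i=\sum_{j=1}^{r}a_{ij}b_{ij}$ with all factors in $\mathfrak n_Q$.

On $\bigwedge Q^r$, let $\theta_i$ be the sum of exterior multiplication by $(a_{ij})_j$ and contraction with $(b_{ij})_j$. Then $\theta_i^2=f_i\cdot\mathrm{id}$. Let $V$ be the ordinary, ungraded tensor product of $h$ copies of $\bigwedge Q^r$, and let $\phi_i$ act by $\theta_i$ on the $i$th factor. The $\phi_i$ commute, have entries in $\mathfrak n_Q$, and satisfy $\phi_i^2=f_i\cdot\mathrm{id}$. Put $s=\operatorname{rank}V$.

Letting $\tau_i$ act as $\phi_i$ makes $V$ a module of depth $\dim Q$ over the finite local $Q$-algebra $Q[\tau_1,\dots,\tau_h]/(\tau_i^2-f_i)$. The sequence $\tau_1^2,\dots,\tau_h^2$ is $V$-regular. Hence any positive powers of $\tau_1,\dots,\tau_h$, in any order, form a $V$-regular sequence. Therefore
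$$U_i=V/(\tau_1,\dots,\tau_i,\tau_{i+1}^2,\dots,\tau_h^2)V$$
has depth $\dim Q-h=\dim A$.

Finally, $\tau_i$ is regular on $V'=V/(\tau_1,\dots,\tau_{i-1},\tau_{i+1}^2,\dots,\tau_h^2)V$. The required sequence is
$$0\to V'/\tau_iV'\xrightarrow{\ \tau_i\ } V'/\tau_i^2V'\to V'/\tau_iV'\to0.\qquad∎$$

**Corollary 2.4.** *Let $R=A/J$ be an $h$-presentation of an artinian ring. Put $W=R^s$ and $M=U_h\otimes_AR=W/\sum_i\phi_iW$. Then:*

*(a) $s\,\ell(R)=2^h\ell(M)$;*

*(b) the product $\pi=\phi_1\cdots\phi_h$ induces an isomorphism $M\to\bigcap_i\ker(\phi_i\colon W\to W)$.*

*Proof.* Put $M_i=U_i\otimes_AR$. By (F1), the sequences $0\to M_i\to M_{i-1}\to M_i\to0$ are exact, which gives (a). They also show that $\phi_i$ maps $M_i$ isomorphically onto the kernel of $\phi_i$ on $M_{i-1}$. These isomorphisms commute with every $\phi_j$, so (b) follows by induction. ∎

**Lemma 2.5.** *In Corollary 2.4, suppose that the presentation is minimal. Put $g=\operatorname{pd}_AR$, and let $u\in M\setminus\mathfrak mM$.*

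*(a) If $g\ge1$, then $\mathfrak mu\ne0$.*

*(b) If $g\ge2$ and $R$ is Gorenstein, then $\mathfrak m^2u\ne0$.*

*Proof.* Let $F$ and $F'$ be minimal $A$-free resolutions of $R$ and $U_h$. By (F1), $F\otimes_AF'$ is a minimal resolution of $M$. Lift $u$ to an element $\tilde u\in F'_0$; it is part of a basis. The map $R\to M$ sending $1$ to $u$ lifts to the degreewise split injection $x\mapsto x\otimes\tilde u$. It therefore induces an injection on $\operatorname{Tor}^A(-,k)$. Consequently,
$$\mathfrak m^ju=0\quad\Longrightarrow\quad \operatorname{Tor}^A(R,k)\to\operatorname{Tor}^A(R/\mathfrak m^j,k)\text{ is injective.}\tag{2.1}$$

(a) For $j=1$, the map in degree one is $J/\mathfrak nJ\to\mathfrak n/\mathfrak n^2$. It is zero and its source is nonzero. Hence $\mathfrak mu\neq0$.

(b) Write $A=Q/(f_1,\dots,f_h)$ as in Lemma 2.3, and $R=Q/\mathfrak a$. Then $\mathfrak a\subseteq\mathfrak n_Q^2$.

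We first show that the $f_i$ are linearly independent in $\mathfrak a/\mathfrak n_Q\mathfrak a$. Otherwise, after changing generators, $f_1\in\mathfrak n_Q\mathfrak a$. Shamash's theorem [Av, 3.3.5] then says that the Poincaré series of $R$ over $Q/(f_1)$ is $P^Q_R(t)/(1-t^2)$, which is not a polynomial. This is impossible, since $\operatorname{pd}_{Q/(f_1)}A$ and $\operatorname{pd}_AR$ are finite.

Let $X$ be the Tate resolution of $k$ over $A$. It is obtained from the Koszul complex by adjoining variables that kill the $h$ cycles corresponding to the $f_i$. The first Koszul homology of $\mathfrak m$ is $\mathfrak a/\mathfrak n_Q\mathfrak a$, and these cycles give part of a basis of it. So $R\otimes_AX$ extends, by adjoining further variables, to an acyclic closure $Y$ of $k$ over $R$. In particular, $R\otimes_AX$ is a subcomplex of $Y$ and a direct summand of it as a graded $R$-module.

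The Gulliksen–Schoeller theorem [Av, 6.3.5] states that $\partial Y\subseteq\mathfrak mY$. A cycle of positive degree in $R\otimes_AX$ is a boundary in $Y$, so it lies in $\mathfrak m(R\otimes_AX)$. Hence every product of two classes of positive degree in $\operatorname{Tor}^A(R,k)$ maps to zero in $\operatorname{Tor}^A(R/\mathfrak m^2,k)$.

On the other hand, $J$ is a perfect Gorenstein ideal of grade $g$. Thus multiplication $\operatorname{Tor}_1\times\operatorname{Tor}_{g-1}\to\operatorname{Tor}_g\cong k$ in $\operatorname{Tor}^A(R,k)$ is a perfect pairing [BE, Theorem 1.5]. As $g\ge2$, some product of classes of positive degree is nonzero. By (2.1), $\mathfrak m^2u\neq0$. ∎

## 3. Proof of Theorem A

Replace $R$ by the completion of $R[X]_{\mathfrak mR[X]}$. This preserves the hypotheses [AHS, 1.3] and the numerical invariants, and the conclusions descend. So we may assume that $R$ is complete and $k$ is infinite.

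By Proposition 2.1 and Lemma 2.2, there is a minimal $h$-presentation $R=A/J$. Then $\dim A=c+d-h$, so
$$g:=c-h=\operatorname{pd}_AR=\operatorname{grade}J\ge0.$$

Let $y_1,\dots,y_d$ generate a minimal reduction of $\mathfrak m$, and put $\bar R=R/(y)$. The $y_j$ form a regular sequence and are linearly independent modulo $\mathfrak m^2$. Hence $\ell(\bar R)=e(R)$, $\operatorname{codim}\bar R=c$ and $\operatorname{pd}_A\bar R<\infty$.

Take matrices as in Lemma 2.3, and put
$$W=R^s,\qquad L=\sum_i\phi_iW+\sum_jy_jW\subseteq\mathfrak mW.$$
Corollary 2.4(a), applied to $\bar R$, gives
$$\ell(W/L)=s\,e(R)/2^h.\tag{3.1}$$

**Part (1).** We follow the usual proof of Abhyankar's inequality, which is the case $h=0$. Since $\mu(L)\le s(h+d)$ and $\mathfrak mL\subseteq\mathfrak m^2W$,
$$s(1+c+d)=\ell(W/\mathfrak m^2W)\le\ell(W/\mathfrak mL)\le \frac{s\,e(R)}{2^h}+s(h+d).\tag{3.2}$$
This says that $e(R)\ge2^h(g+1)$.

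**Part (2).** If equality holds, then (3.2) gives $\mathfrak m^2W=\mathfrak mL$. Put $G=\operatorname{gr}_{\mathfrak m}R$ and
$$\Lambda=k[\tau_1,\dots,\tau_h,\eta_1,\dots,\eta_d]/(\tau_1^2,\dots,\tau_h^2),$$
with all variables in degree one. The degree-one maps induced by $\phi_i$ and $y_j$ make $G^s$ a graded $\Lambda$-module. This action commutes with that of $G$.

Let $N=G^s/\Lambda_+G^s$. Since $\mathfrak m^{j+1}W=\mathfrak m^jL$ for $j\ge1$, the module $N$ vanishes in degrees at least two. We have $N_0=k^s$. By (3.1), $N_1=\mathfrak mW/L$ has dimension $gs$. So there is a surjection
$$\Lambda^s\oplus\Lambda(-1)^{gs}\to G^s.$$
The source is free of rank $2^hs(g+1)$ over $k[\eta]$. The target has rank $s\,e(R)$, which is the same number. Hence the map is an isomorphism. This gives the Hilbert series. It also shows that the initial forms of the $y_j$ form a $G$-regular sequence, so $G$ is Cohen–Macaulay.

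The field $k$ has a linear resolution over $\Lambda$. Tensoring it with the free $\Lambda$-module $G^s$ gives a linear $G$-free resolution of $N$. The sequence $0\to k(-1)^{gs}\to N\to k^s\to0$ yields exact sequences
$$\operatorname{Tor}^G_i(N,k)\to\operatorname{Tor}^G_i(k,k)^s\to\operatorname{Tor}^G_{i-1}(k(-1),k)^{gs}.$$
By induction on $i$, the module $\operatorname{Tor}^G_i(k,k)$ is concentrated in degree $i$. Thus $G$ is Koszul.

**Part (3).** The Gorenstein ring $\bar R$ has an $h$-presentation. For this part, replace $R$ by $\bar R$, choose a minimal $h$-presentation of it, and take $s,\phi_i,W,M$ as in Corollary 2.4.

By duality, $\ell(0:_W\mathfrak m^2)=s(c+1)$ and $\ell(0:_W\mathfrak m)=s$. Corollary 2.4(b) identifies $(0:_M\mathfrak m^2)$ with the kernel of
$$(\phi_1,\dots,\phi_h)\colon(0:_W\mathfrak m^2)\to(0:_W\mathfrak m)^h.$$
Hence $\ell(0:_M\mathfrak m^2)\ge s(g+1)$. By Lemma 2.5(b), $(0:_M\mathfrak m^2)\subseteq\mathfrak mM$. Since $\mu(M)=s$, we get $\ell(M)\ge s(g+2)$. Now apply Corollary 2.4(a).

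**Part (4).** If $g\le1$, then $J$ is free, so it is zero or generated by a nonzerodivisor. If $g=2$ and $R$ is Gorenstein, the minimal $A$-resolution of $R$ has ranks $1,2,1$, so $J$ is a two-generated ideal of grade two. In all these cases $R$ is a complete intersection.

Thus if $R$ is not a complete intersection, then $g\ge2$, and $g\ge3$ when $R$ is Gorenstein. Apply (1) and (3).

**Part (5).** Here $d=0$, and $L=\ker(\pi\colon W\to W)$ by Corollary 2.4(b). The entries of $\pi$ lie in $\mathfrak m^h$.

If $\mathfrak m^{h+1}=0$, then $L=\mathfrak mW$. So $e(R)=2^h$ by (3.1), which forces equality in (1).

Now suppose $g\ge1$ and $\mathfrak m^{h+2}=0$. Then $\mathfrak m^2W\subseteq L$. Assume that $\sum_i\phi_iw_i\in\mathfrak m^2W$. Applying $\prod_{j\ne i}\phi_j$ gives $\pi w_i\in\mathfrak m^{h+1}W$, so $\mathfrak mw_i\subseteq L$. Lemma 2.5(a) then gives $w_i\in\mathfrak mW$ for every $i$. Therefore $\ell(L/\mathfrak m^2W)=hs$ and $\ell(W/L)=s(g+1)$. By (3.1), equality holds in (1). ∎

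**Corollary 3.1.** *Let $R$ be an artinian Gorenstein local ring that is not a complete intersection, and let $I$ be q.c.i. Then $\mathfrak m^{\mu(I)+2}\ne0$.*

*Proof.* Here $h=\mu(I)$, and $g\geq3$ by the proof of (4). If $\mathfrak m^{h+2}=0$, then (5) contradicts (3). ∎

This removes the hypothesis $I\cap\mathfrak m^2\subseteq\mathfrak mI$ from [KSV, Theorem 3.2(4)].

## 4. Constructing algebras of finite projective dimension

For Theorems B and C we reverse Proposition 2.1. We start with a generic complete intersection $A$ and a one-dimensional quotient $B$ of small multiplicity. We then thicken $B$ at its closed point to obtain an algebra of finite projective dimension over $A$.

The use of K-theory to produce modules of finite projective dimension follows an idea of Roberts and Srinivas [RS].

Let $(A,\mathfrak n,k)$ be a Gorenstein local ring. Let $\mathsf D$ be the quotient of its bounded derived category by the perfect complexes. A module is zero in $\mathsf D$ exactly when it has finite projective dimension.

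By Buchweitz [Bu], for modules $N,N'$ the group $\operatorname{Hom}_{\mathsf D}(N,N'[i])$ is Tate cohomology. In particular, it is finitely generated and commutes with localization. The natural map to it from $\operatorname{Ext}^i_A(N,N')$ is bijective for $i>\dim A$.

Let $\mathcal L=\mathcal L(A)$ be the smallest strictly full triangulated subcategory of $\mathsf D$ that contains $k$. It contains all complexes with homology of finite length. Let $\mathcal T$ be its thick closure, which consists of the direct summands of objects of $\mathcal L$.

Thomason's theorem [Th, Theorem 2.1] says that an object lies in a dense strictly full triangulated subcategory exactly when its class in $K_0$ comes from that subcategory. So, for $X\in\mathcal T$,
$$X\in\mathcal L\iff [X]=0\text{ in }\Gamma:=K_0(\mathcal T)/\mathbb Z[k].\tag{4.1}$$

We write $K(-;N)$ for Koszul complexes. The first assertion of the next lemma is well known.

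**Lemma 4.1.** *Suppose $\operatorname{pd}_{A_{\mathfrak p}}N_{\mathfrak p}<\infty$ for all primes $\mathfrak p\ne\mathfrak n$. Then $N\in\mathcal T$, and $K(w;N)\in\mathcal L$ for every $w\in A$.*

*Proof.* The module $\operatorname{End}_{\mathsf D}(N)$ has finite length, so some system of parameters $\mathbf z$ kills it. Taking successive cones of zero maps shows that, in $\mathsf D$, the module $N$ is a summand of $K(\mathbf z;N)\in\mathcal L$. So $N\in\mathcal T$. The cone $K(w;N)$ has class $[N]-[N]=0$, and (4.1) applies. ∎

**Lemma 4.2.** *If a module $N$ lies in $\mathcal L$, there is an exact sequence $0\to T\to M\to N\to0$ with $\ell(T)<\infty$ and $\operatorname{pd}_AM<\infty$.*

*Proof.* Fix a system of parameters $\mathbf z$ and put $A_m=A/(z_1^m,\dots,z_{\dim A}^m)$. These modules are zero in $\mathsf D$, and the injective hull $E$ of $k$ is their directed union.

Let $\mathcal F$ be the class of objects of $\mathsf D$ isomorphic to modules of finite length. Each module of finite length is both a submodule and a quotient of some $A_m^r$. Hence $\mathcal F$ is closed under shifts in both directions.

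*Claim.* For any module $N$ and any morphism $\alpha\colon N\to X$ in $\mathsf D$ with $X\in\mathcal F$, there is an exact sequence $0\to T\to M\to N\to0$ with $\ell(T)<\infty$ and $M[1]\cong\operatorname{cone}(\alpha)$.

Write $X\cong T[i]$ with $\ell(T)<\infty$ and $i>\dim A$. Then $\alpha$ is represented by a class $\xi\in\operatorname{Ext}^i_A(N,T)$.

If $i\ge2$, embed $T$ in some $E^r$. Since $\operatorname{Ext}^i_A(N,E^r)=0$, the class $\xi$ dies in $\operatorname{Ext}_A^i(N,A_m^r)$ for large $m$. It therefore comes from $\operatorname{Ext}^{i-1}_A(N,T')$, where $T'=A_m^r/T$. The connecting morphism $T'[i-1]\to T[i]$ is an isomorphism in $\mathsf D$, so we may replace $(T,i)$ by $(T',i-1)$. Repeating this, we reach $i=1$. The extension defined by $\xi$ then proves the claim.

Taking $N$ of finite length in the claim shows that $\mathcal F$ is closed under cones. Hence $\mathcal F=\mathcal L$. For $N\in\mathcal L$, apply the claim to the identity of $N$. ∎

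The next lemma converts such a module into a ring.

**Lemma 4.3.** *Suppose $A$ is complete and $\dim A\ge2$. Let $B$ be a one-dimensional Cohen–Macaulay quotient ring of $A$ with $B\in\mathcal L$. Then there is a module-finite local $A$-algebra $(R,\mathfrak m)$ such that:*

*(a) $\operatorname{pd}_AR<\infty$;*

*(b) there is a surjection of $A$-algebras $R\to B$ with kernel of finite length, so $\dim R=1$ and $e(R)=e(B)$;*

*(c) the map $\mathfrak n/\mathfrak n^2\to\mathfrak m/\mathfrak m^2$ is injective.*

*Proof.* Take $0\to T\to M\xrightarrow{\beta}B\to0$ from Lemma 4.2. Choose $m_0\in M$ with $\beta(m_0)=1$, so that $M=Am_0+T$. Choose a $B$-regular element $y\in\mathfrak n$ with $yT=0$. Then $yM\subseteq Am_0$ and $yM\cap T=0$. In particular, $y$ acts injectively on $yM$.

Choose a parameter ideal $\mathfrak q$ inside the $\mathfrak n$-primary ideal $y^2A+\operatorname{Ann}M$. It kills $T$. The modules $\mathfrak q^r/\mathfrak q^{r+1}$ are free over $A/\mathfrak q$, and their ranks are unbounded because $\dim A\ge2$. So for some $r\ge2$ the ideal $\mathfrak a=\mathfrak q^r$ admits a surjection $\varepsilon\colon\mathfrak a\to T$. The same freeness gives $\operatorname{pd}_AA/\mathfrak a<\infty$.

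For $a\in\mathfrak a$ we have $am_0\in y^2M$. Hence there is a unique $\sigma(a)\in yM$ with $y\sigma(a)=am_0$. The $A$-linear map $\psi=\sigma+\varepsilon\colon\mathfrak a\to M$ satisfies
$$y\psi(a)=am_0.\tag{4.2}$$

Make $M$ an $A[t]$-module by letting $t$ act as $y$. On the ideal $\mathfrak J=\mathfrak a\oplus tA[t]$ of $A[t]$, define
$$\Psi\colon\mathfrak J\to M,\qquad\Psi(a+t\,p(t))=\psi(a)+p(y)m_0.$$
By (4.2), $\Psi$ is $A[t]$-linear. Its image contains $Am_0$, which contains $\sigma(\mathfrak a)$. So the image also contains $\varepsilon(\mathfrak a)=T$, and $\Psi$ is surjective.

Put $R=A[t]/\ker\Psi$. There is an exact sequence
$$0\to M\to R\to A/\mathfrak a\to0.\tag{4.3}$$
Thus $R$ is finite over $A$, and (a) holds. Since $t(t-y)\in\ker\Psi$, the ring $R/\mathfrak nR$ is a nonzero quotient of $k[t]/(t^2)$. So $R$ is local. The $A$-algebra surjection $R\to A/\mathfrak a\to A/\mathfrak n^2$ gives (c).

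By (4.2), the $A$-algebra surjection $A[t]\to B$ with $t\mapsto y$ restricts to $y\beta\Psi$ on $\mathfrak J$. It therefore factors through $R$. The kernel of $R\to B$ meets $M$ in $T$, so it has finite length by (4.3). This proves (b). ∎

We will also use the easy direction of the Jacobian criterion.

**(F3)** Let $P$ be a power series ring over a field, $\mathfrak p$ a prime, and $g_1,\dots,g_r\in\mathfrak p$. If some $r\times r$ minor of their Jacobian matrix is not in $\mathfrak p$, then the $g_i$ are part of a regular system of parameters of $P_{\mathfrak p}$.

## 5. Proof of Theorem C

Let
$$P=k[[X_j,Y_{ij}:1\le i,j\le n]],\qquad F_i=\sum_jY_{ij}X_j,\qquad A=P/(F_1,\dots,F_n).$$
As in Proposition 2.1, $A$ is a complete intersection. Its dimension is $n^2$.

Let $N=k[[X_1,X_2]]$ be the quotient of $A$ by all the other variables. A nonmaximal prime $\mathfrak p$ in the support of $N$ omits some $X_j$. The Jacobian minor of the $F_i$ with respect to $Y_{1j},\dots,Y_{nj}$ is $X_j^n$, so $A_{\mathfrak p}$ is regular by (F3). Lemma 4.1 gives
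$$B:=k[[X_1]]\simeq K(X_2;N)\in\mathcal L.$$

Let $R$ be the algebra given by Lemma 4.3, and put $I=(X_1,\dots,X_n)R$. By part (b) of that lemma, $\dim R=1$, $e(R)=1$, and $I$ is $\mathfrak m$-primary. By part (c), $\mu(I)=n$.

Put $S=A/(X)=k[[Y]]$. It has depth $n^2$, so it is an MCM $A$-module. Both $X$ and $F$ are regular sequences in $P$, and $(F)\subseteq(X)$. So there are algebra isomorphisms
$$H(K(X;A))\cong\operatorname{Tor}^P(A,S)\cong H(K(F;S))=\textstyle\bigwedge_SS^n.$$
By (F1), all these homology modules are Tor-independent of $R$ over $A$. Therefore, as algebras,
$$H(K(X;R))\cong H(K(X;A))\otimes_AR\cong\textstyle\bigwedge_{R/I}(R/I)^n.$$
Thus $I$ is q.c.i. Its grade is zero, because $(0:_RI)=H_n(K(X;R))\ne0$. ∎

**Remark.** Here $\operatorname{pd}_AR<\infty$ and $\ell(R\otimes_AS)<\infty$, while $\dim R+\dim S=\dim A+1$. So the Peskine–Szpiro dimension inequality fails over the complete intersection $A$, which has codimension two when $n=2$. The first counterexample to that inequality is due to Ma [Ma], and KC [KC] gave one over a Gorenstein ring. Their examples are built by patching and are not used here.

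## 6. Proof of Theorem B

Let $(x,y)$ be a pair of exact zero-divisors on $R$. The three terms of
$$0\to R/(y)\to R\to R/(x)\to0$$
have the same dimension [AHS, Theorem 4.1]. Hence $e(R)\ge e(R/(x))+1$. Induction gives $e(R)\ge n+1$.

For the examples we need one local computation.

**Lemma 6.1.** *Let $D=\kappa[[x,y,z_1,\dots,z_r]]/(xy)$, where $\kappa$ is a field. Let $C,C'$ be $D$-modules such that $yC=0=xC'$, the element $x$ is regular on $C$, and $y$ is regular on $C'$. If $\ell(C/xC)=\ell(C'/yC')=a<\infty$, then $C\oplus C'\in\mathcal L(D)$.*

*Proof.* Put $C_x=D/(y,z)$ and $C_y=D/(x,z)$. The ring $D$ is regular outside $V(x,y)$. So Lemma 4.1 shows that $C,C',C_x,C_y\in\mathcal T$.

View $\bar C=C/xC$ as a $\kappa[[z]]$-module. Let $H=\bar C[[y]]$, with $x$ acting as zero. It has a filtration with $a$ factors isomorphic to $C_y$.

Let $E=C\times_{\bar C}H$ be the fibre product of the two natural surjections onto $\bar C$. Inside $C\oplus H$ we have
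$$(0:_Ex)=0\oplus yH=yE,\qquad(0:_Ey)=xC\oplus0=xE.$$
The periodic resolution of $D/(x)$ now gives $\operatorname{Tor}^D_{>0}(D/(x),E)=0$. By (F2), $\operatorname{pd}_DE<\infty$.

The exact sequence $0\to E\to C\oplus H\to\bar C\to0$ gives $[C]=-a[C_y]$ in $\Gamma$. By symmetry, $[C']=-a[C_x]$. The special case $C=C_x$ gives $[C_x]=-[C_y]$. Hence $[C\oplus C']=0$, and (4.1) applies. ∎

**Step 1: a generic ring and a surface in it.** Let $k$ be an infinite field. Put
$$P=k[[X_1,\dots,X_n,\,Y_1,\dots,Y_n,\,Z_2,\dots,Z_n,\,u,v,w]],$$
$$F_1=X_1Y_1,\qquad F_i=X_iY_i-Z_iX_{i-1}\ \ (2\le i\le n),\qquad A=P/(F_1,\dots,F_n).$$
Reducing modulo the $Z_i$ shows that the $F_i$ form a regular sequence.

Choose distinct $\alpha_1,\dots,\alpha_{n+1}\in k$, and put $\lambda_i=u+\alpha_iv+\alpha_i^2w$. Any three of the forms $\lambda_1,\dots,\lambda_{n+1},w$ are linearly independent. For $0\le i\le n$ put $p_i=\lambda_{i+1}\cdots\lambda_{n+1}$, and let
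$$N=k[[u,v,w]]/(p_0).$$
Define a surjection $P\to N$ that fixes $u,v,w$ and sends
$$X_i\mapsto p_i^{\,i},\qquad Y_i\mapsto\lambda_i^{\,i},\qquad Z_i\mapsto p_{i-1}.$$
Since $p_i\lambda_i=p_{i-1}$, this map kills every $F_i$. So $N$ is a quotient ring of $A$.

**Step 2: the local structure along the surface.** Let $\mathfrak p$ be a nonmaximal prime in the support of $N$. We use the same letter for its preimage in $P$. The set $\Sigma=\{i:\lambda_i\in\mathfrak p\}$ has one or two elements. Put $j=\max\Sigma$. For $1\le l\le n$,
$$Y_l\notin\mathfrak p\iff l\notin\Sigma,\qquad\qquad X_l\notin\mathfrak p\iff l\ge j.$$
To each $F_l$ with $l\notin\Sigma$, assign the variable $X_l$. If $j\le n$, assign $Y_j$ to $F_j$.

If $\Sigma=\{j\}$, the Jacobian matrix of the $F_l$ with respect to the assigned variables is triangular, with diagonal entries outside $\mathfrak p$. So $A_{\mathfrak p}$ is regular by (F3).

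Suppose that $\Sigma=\{i,j\}$ with $i<j$. Then $\mathfrak p$ is the preimage $\mathfrak p_{ij}$ of $(\lambda_i,\lambda_j)N$. In the list of the $F_l$, replace $F_i$ by the two elements $X_i,Y_i\in\mathfrak p$, each assigned to itself. The Jacobian matrix is again triangular, with diagonal entries outside $\mathfrak p$. Hence $Q=P_{\mathfrak p}/(F_l:l\ne i)$ is regular, and $X_i,Y_i$ are part of a regular system of parameters of $Q$.

The elements $Y_1,\dots,Y_{i-1}$ are units in $Q$, so $X_1=\dots=X_{i-1}=0$ in $Q$. Therefore $A_{\mathfrak p}=Q/(X_iY_i)$. Its completion is a ring $D$ as in Lemma 6.1, with $x=X_i$ and $y=Y_i$.

There is an exact sequence
$$0\to N_{\mathfrak p}\to N_{\mathfrak p}/(\lambda_i)\oplus N_{\mathfrak p}/(\lambda_j)\to\kappa(\mathfrak p)\to0,$$
and the two middle summands are discrete valuation rings. On the first, $y$ acts as zero and $x$ acts as a unit times $\lambda_j^{\,i}$. On the second, $x$ acts as zero and $y$ acts as $\lambda_i^{\,i}$. Both colengths equal $i$. By Lemma 6.1, the completion of $N_{\mathfrak p}$ lies in $\mathcal L(D)$.

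**Step 3: the curve $B=N/wN$ lies in $\mathcal L(A)$.** Fix $\mathfrak p=\mathfrak p_{ij}$. Lemma 4.2 gives an extension of $\widehat{N_{\mathfrak p}}$ by a $D$-module $T$ of finite length, whose middle term has finite projective dimension.

Choose a finitely generated $A$-submodule $T_{ij}\subseteq T$ with $(T_{ij})_{\mathfrak p}=T$. Its support lies in $V(\mathfrak p)$, and
$$\operatorname{Ext}^1_D(\widehat{N_{\mathfrak p}},T)\cong\operatorname{Ext}^1_{A_{\mathfrak p}}(N_{\mathfrak p},T)\cong\operatorname{Ext}^1_A(N,T_{ij})_{\mathfrak p}.$$
After multiplication by a unit of $A_{\mathfrak p}$, which does not change its middle term, the extension comes from $\operatorname{Ext}^1_A(N,T_{ij})$.

Together these classes define an exact sequence
$$0\to T'\to N'\to N\to0,\qquad T'=\bigoplus_{i<j}T_{ij}.$$
By construction, $N'$ has finite projective dimension at every $\mathfrak p_{ij}$. At every other nonmaximal prime in its support, $A$ is regular by Step 2. Lemma 4.1 gives $K(w;N')\in\mathcal L$.

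Each $A/\mathfrak p_{ij}$ has dimension one, and $w\notin\mathfrak p_{ij}$. So $K(w;T')$ has homology of finite length and also lies in $\mathcal L$. Hence $K(w;N)\in\mathcal L$. Since $w$ is regular on $N$, this complex is quasi-isomorphic to
$$B=k[[u,v]]\Big/\prod_{i=1}^{n+1}(u+\alpha_iv).$$
This is a one-dimensional Cohen–Macaulay ring of multiplicity $n+1$.

**Step 4: the sequence of exact zero-divisors.** Apply Lemma 4.3 to $B$. It gives a one-dimensional complete local $A$-algebra $R$ with $e(R)=n+1$ and $\operatorname{pd}_AR<\infty$. Let $x_i,y_i\in\mathfrak m$ be the images of $X_i,Y_i$. The $x_i$ are linearly independent modulo $\mathfrak m^2$, so $\mu(x_1,\dots,x_n)=n$.

Fix $i$, and put $A'=P/(X_1,\dots,X_{i-1},F_{i+1},\dots,F_n)$. Reducing modulo the $Z_l$ shows that
$$X_1,\dots,X_{i-1},\ F_{i+1},\dots,F_n,\ X_iY_i$$
is a regular sequence in $P$. Moreover, $A'/(X_iY_i)=A/(X_1,\dots,X_{i-1})$. Hence
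$$0\to A'/(Y_i)\xrightarrow{\ X_i\ }A'/(X_iY_i)\to A'/(X_i)\to0$$
is an exact sequence of MCM $A$-modules. So is the sequence with $X_i$ and $Y_i$ interchanged.

By (F1), both sequences stay exact after tensoring with $R$. This says that $(0:x_i)=(y_i)$ and $(0:y_i)=(x_i)$ in $R/(x_1,\dots,x_{i-1})$. Thus $x_1,\dots,x_n$ is a minimal sequence of exact zero-divisors. ∎

## References

[Av] L. L. Avramov, *Infinite free resolutions*, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkhäuser, 1998.

[AHS] L. L. Avramov, I. B. Henriques, L. M. Şega, *Quasi-complete intersection homomorphisms*, arXiv:1010.2143.

[BE] D. A. Buchsbaum, D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977).

[Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay Modules and Tate Cohomology*, Math. Surveys Monogr. 262, AMS, 2021.

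[Ch] L. W. Christensen, *Gorenstein Dimensions*, Lecture Notes in Math. 1747, Springer, 2000.

[DG] M. T. Dibaei, M. Gheibi, *Sequence of exact zero-divisors*, arXiv:1112.2353.

[HUB] J. Herzog, B. Ulrich, J. Backelin, *Linear maximal Cohen–Macaulay modules over strict complete intersections*, J. Pure Appl. Algebra 71 (1991).

[IMW] S. B. Iyengar, L. Ma, M. E. Walker, *Multiplicities and Betti numbers in local algebra via lim Ulrich points*, arXiv:2104.10140.

[KC] N. KC, *Modules with unbalanced support*, arXiv:2610.40854.

[KS] A. R. Kustin, L. M. Şega, *The structure of quasi-complete intersection ideals*, arXiv:1809.11094.

[KSV] A. R. Kustin, L. M. Şega, A. Vraciu, *Minimal quasi-complete intersection ideals*, arXiv:1309.1186.

[Ma] L. Ma, *Counterexamples to Peskine–Szpiro's conjectures on modules of finite projective dimension*, arXiv:2608.24018.

[RS] P. C. Roberts, V. Srinivas, *Modules of finite length and finite projective dimension*, Invent. Math. 151 (2003).

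[Ta] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957).

[Th] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
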